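\documentclass[letterpaper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\GND}{\mathcal G_{n,d}}
\newcommand{\HAM}{\mathcal{HAM}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\title{Sharp local resilience of Hamiltonicity\\ in random and pseudo-random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The local resilience of a graph with respect to Hamiltonicity is the least $r$ such that all Hamilton cycles can be destroyed by deleting at most $r$ edges at each vertex. For the random $d$-regular graph with $d$ large and fixed, it is known to be $(1/2+o_d(1))d$ with high probability. We determine the second term: the resilience is $d/2-(c_*+o_d(1))\sqrt d$, where $c_*=\frac12\Phi^{-1}(3/4)=0.3372\ldots$ and $\Phi$ is the standard normal distribution function. The same holds for perfect matchings. We also prove an exact Dirac theorem for pseudo-random graphs. If $d/\lambda$ exceeds an absolute constant, then every spanning subgraph of an $(n,d,\lambda)$-graph with minimum degree at least $(d+\lambda)/2+1$ is Hamiltonian, while minimum degree $(d+\lambda)/2$ does not suffice.
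\end{abstract}

\section{Introduction}
Once a graph is known to have a property, one may ask how much damage it takes to destroy that property. For spanning structures the natural measure of damage is the following one, studied systematically by Sudakov and Vu \cite{SV}.

\begin{defn}
The \emph{local resilience} of a graph $\Gamma$ with respect to an increasing property $\mathcal P$ is
$$r_\ell(\Gamma,\mathcal P)=\min\{\Delta(H): H\subseteq\Gamma,\ \Gamma-H\notin\mathcal P\}.$$
\end{defn}

We write $\HAM$ for Hamiltonicity and $\PM$ for having a perfect matching. We consider two kinds of graphs. One is the uniformly random $d$-regular graph $\GND$ on $n$ vertices. The other is an \emph{$(n,d,\lambda)$-graph}: a $d$-regular graph on $n$ vertices, $d\ge1$, whose eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_2|,|\lambda_n|\le\lambda$. An event holds \emph{w.h.p.} if its probability tends to $1$ as $n\to\infty$.

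\subsection{Previous work}
Ben-Shimon, Krivelevich and Sudakov \cite{BKS} proved that w.h.p. $r_\ell(\GND,\HAM)\ge(1-\eps)d/6$ for large fixed $d$. They showed that the resilience of perfect matchings is $d/2+O(\sqrt{d\ln d})$, and conjectured that $d/2$ is asymptotically correct for Hamiltonicity too. The analogue for binomial random graphs was proved by Lee and Sudakov \cite{LS}, and the conjecture itself by Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus \cite{CEGKO}.

Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS} showed that $(n,d,\lambda)$-graphs are Hamiltonian once $d/\lambda$ exceeds a constant. The work closest to ours is that of Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov \cite{DKLMPS}. They proved that if $d/\lambda\ge C(\gamma)$, then every spanning subgraph of minimum degree at least $(1/2+\gamma)d$ is Hamiltonian. Their $C(\gamma)$ is of tower type. They observed that $C(\gamma)=\Omega(1/\gamma)$ is necessary, and asked for the optimal dependence. For $\GND$, these results determine the resilience of Hamiltonicity up to an error of $o(d)$.

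\subsection{Our results}
Let $\Phi$ be the standard normal distribution function and put $\kappa_*=\Phi^{-1}(3/4)=0.674489\ldots$. Our main result says that, up to $o(\sqrt d)$, the resilience is the lower quartile of $\mathrm{Bin}(d,1/2)$.

\begin{mainthm}\label{t:random}
For every $\eps>0$ there is $d_0$ such that for every fixed $d\ge d_0$, w.h.p.
$$\Big|\,r_\ell(\GND,\HAM)-\Big(\frac d2-\frac{\kappa_*}2\sqrt d\Big)\Big|\le\eps\sqrt d .$$
For even $n$ the same holds for $r_\ell(\GND,\PM)$.
\end{mainthm}

For pseudo-random graphs we obtain an exact bound.

\begin{mainthm}\label{t:spectral}
There is an absolute constant $C_0$ with the following property. If $\Gamma$ is an $(n,d,\lambda)$-graph with $d\ge C_0\lambda$, then every spanning subgraph $G$ with
$$2\delta(G)\ge d+\max\{\lambda_2(\Gamma)+2,\,-\lambda_n(\Gamma)\}$$
is Hamiltonian. In particular, $\delta(G)\ge(d+\lambda)/2+1$ suffices.
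\end{mainthm}

For $\Gamma=K_n$ the displayed condition is precisely Dirac's $\delta(G)\ge n/2$. Since $\lambda\ge1$ always, the theorem gives $C(\gamma)=O(1/\gamma)$, which answers the question from \cite{DKLMPS}.

The bound $(d+\lambda)/2+1$ is optimal for all integers $3\sqrt d\le\lambda\le d-6$ with $\lambda\equiv d\pmod 2$. To see this, use Theorem \ref{t:friedman} to choose adjacency matrices $A_\pm$ of regular graphs of the same order, with degrees $d_\pm=(d\pm\lambda)/2$ and nontrivial eigenvalues at most $2\sqrt{d_\pm}$ in absolute value. The spectrum of $\left(\begin{smallmatrix}A_+&A_-\\A_-&A_+\end{smallmatrix}\right)$ consists of those of $A_+\pm A_-$, so this matrix defines an $(n,d,\lambda)$-graph. The diagonal blocks form a disconnected $(d+\lambda)/2$-regular spanning subgraph.

Both theorems use the following criterion, which remains valid below degree $d/2$.

\begin{mainthm}\label{t:stability}
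For every $\theta>0$ there is $\eps>0$ such that the following holds. Let $\Gamma$ be an $(n,d,\lambda)$-graph with $\lambda\le\eps d$, and let $G$ be a $2$-connected spanning subgraph with $\delta(G)\ge(1/2-\eps)d$. If
\begin{equation}\label{e:hyp}
e_G(A)>\theta d\,(2|A|-n)\qquad\text{whenever }|A|>n/2,
\end{equation}
then $G$ is Hamiltonian.
\end{mainthm}

\subsection{Organization}
Section \ref{s:prelim} collects the tools. Theorems \ref{t:stability} and \ref{t:spectral} are proved in Section \ref{s:pseudo}. Theorem \ref{t:random} is proved in Section \ref{s:random}, apart from a Gaussian entropy inequality, which is proved in the Appendix and involves fifteen numerical evaluations of an explicit function. Section \ref{s:concl} lists open problems.

\section{Preliminaries}\label{s:prelim}
\subsection{Notation}
We write $e_G(X)$ for the number of edges inside $X$, and $e_G(X,Y)$ for the number of adjacent ordered pairs in $X\times Y$. The set $N_G(X)$ consists of all vertices with a neighbor in $X$, so it may meet $X$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. Entropy and relative entropy are denoted by $H$ and $\KL$, and $H(p)=-p\ln p-(1-p)\ln(1-p)$ for a number $p$.

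\subsection{$(n,d,\lambda)$-graphs}
Let $\Gamma$ be an $(n,d,\lambda)$-graph on $V$ with $\lambda\le\eps d$. As $\lambda\ge1$, we have $n>d\ge1/\eps$. We use the standard estimates (see \cite{KS})
\begin{gather}
\big|e_\Gamma(X,Y)-d|X||Y|/n\big|\le\lambda\sqrt{|X||Y|},\label{e:mix}\\
(d-\lambda_2)\frac{|X|(n-|X|)}n\le e_\Gamma(X,V\setminus X)\le(d-\lambda_n)\frac{|X|(n-|X|)}n.\label{e:cut}
\end{gather}
The first has two immediate consequences.
\begin{itemize}
\item[\textbf{(M1)}] Every $W\subseteq V$ can be ordered so that each of its vertices has at most $(|W|/n+\eps)d$ later neighbors.
\item[\textbf{(M2)}] If every vertex of $X$ has at least $cd$ neighbors in $Y$, then $|Y|\ge\min\{cn/2,\ (c/2\eps)^2|X|\}$.
\end{itemize}

\begin{lem}\label{l:sample}
Let $c>0$, $j\ge3$, $t\ge1$, and let $d$ be large in terms of them. In a $d$-regular graph, suppose that some disjoint sets of one or two vertices, called items, are grouped into blocks of $j$ items. Suppose that at most $t$ subsets of each neighborhood, each of size at least $cd$, are marked. Then one can choose an item from each block so that at most half of every marked set is covered.
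\end{lem}
\begin{proof}
Choose uniformly and independently. By Hoeffding's inequality, a given marked set fails with probability at most $e^{-cd/72}$. It shares a block with at most $2jtd^2$ marked sets, so the Local Lemma applies.
\end{proof}

\subsection{Expanders and regular pairs}
A graph on $m\ge3$ vertices is a \emph{$C$-expander} if $|N(X)\setminus X|\ge C|X|$ whenever $|X|\le m/2C$, and any two disjoint sets of size at least $m/2C$ are joined by an edge. A bipartite graph with both sides of size $m$ is a \emph{bipartite $C$-expander} if the first condition holds for subsets of either side, and the second holds for sets on opposite sides.

\begin{thm}[\cite{DMMPS} for (i), \cite{DKLMPS} for (ii)]\label{t:exp}
Let $C$ be a sufficiently large constant.
(i) Any two vertices of a $C$-expander are the ends of a Hamilton path.
(ii) Any two vertices on opposite sides of a bipartite $C$-expander are the ends of a Hamilton path.
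\end{thm}
We fix such an integer $C$. A pair $(X,Y)$ of disjoint sets is \emph{$(\eta,p)$-regular} if its edge density changes by at most $\eta p$ on passing to subsets of sizes at least $\eta|X|$ and $\eta|Y|$.

\begin{thm}[Kohayakawa and R\"odl, see \cite{Koh}]\label{t:reg}
For every $\eta>0$ there are $T$ and $\zeta>0$ such that the following holds for large $n$. Suppose that in an $n$-vertex graph all pairs of disjoint sets of size at least $\zeta n$ have density at most $2p$. Then there is a partition $V_0,V_1,\dots,V_t$ of the vertices with $1/\eta\le t\le T$, $|V_0|\le\eta n$ and $|V_1|=\dots=|V_t|$, in which all but $\eta t^2$ pairs $(V_i,V_h)$, $1\le i<h\le t$, are $(\eta,p)$-regular.
\end{thm}

\subsection{Random regular graphs}
\begin{thm}[Friedman \cite{Fri}]\label{t:friedman}
For fixed $d\ge3$, w.h.p. $\GND$ is an $(n,d,2\sqrt d)$-graph.
\end{thm}

We compute in the configuration model. For fixed $d$, events that hold w.h.p. in this model hold w.h.p. in $\GND$. A random variable that changes by $O(1)$ under a switching deviates from its mean by $x$ with probability at most $2e^{-\Omega(x^2/n)}$ \cite[Theorem 2.19]{Wor}.

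A \emph{star law} on a finite color set $\Omega$ is a law $\nu$ of $(s,s_1,\dots,s_d)\in\Omega^{d+1}$ that is invariant under permuting $s_1,\dots,s_d$, and for which the \emph{edge law} $\pi$ of $(s,s_1)$ is symmetric. With $\alpha$ the law of $s$, put
\begin{equation}\label{e:Sigma}
\Sigma(\nu)=H(\nu)-\tfrac d2H(\pi)=H(\alpha)-\KL(\nu\|\alpha^{d+1})+\tfrac d2\KL(\pi\|\alpha^2).
\end{equation}
A coloring of a $d$-regular multigraph has a star law, given by a uniformly random vertex and its neighbors in random order. For fixed $d$, only $n^{O(1)}$ laws arise from $n$-vertex multigraphs. Uniformly over these,
\begin{equation}\label{e:count}
\E[\text{number of colorings with star law }\nu]=e^{n\Sigma(\nu)+O(\ln n)}.
\end{equation}
Indeed, up to polynomial factors there are $e^{nH(\nu)}$ ways to assign colored stars to the vertices, and the random pairing respects a given assignment with probability $e^{-dnH(\pi)/2}$. See \cite{BBS} for this formalism.

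\section{Resilience of pseudo-random graphs}\label{s:pseudo}
Let $\Gamma$ and $G$ be as in Theorem \ref{t:stability}. We may assume $\theta\le1/10$. Put $a=\theta/20$, choose $\eps\ll\alpha\ll a,1/C$, and let $s=\lceil\alpha^{1/3}n\rceil$. Implicit constants in this section depend only on $\theta$. We use the division into three cases that is familiar from dense Dirac graphs (see e.g.\ \cite{KLS}).

\begin{lem}\label{l:cases}
One of the following holds.
\begin{itemize}
\item[(I)] $e_G(X,Y)\ge\alpha dn$ for all sets $X,Y$ of size at least $(1/2-\alpha)n$.
\item[(II)] Some set $X$ of size $(1/2+O(\alpha))n$ has $e_G(X,V\setminus X)=O(\alpha dn)$.
\item[(III)] Some set $X$ of size $(1/2+O(\alpha))n$ has $e_G(X)=O(\alpha dn)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $X,Y$ violate (I), without loss of generality with $|X|,|Y|\le n/2$. Write $|X\cap Y|=xn$, so that $V\setminus(X\cup Y)$ has at most $(x+2\alpha)n$ vertices. Summing degrees over $X\cap Y$ and using \eqref{e:mix} gives $(1/2-\eps)x\le2\alpha+x(x+2\alpha)+\eps$. Hence $x=O(\alpha)$, which gives (II), or $x=1/2-O(\alpha)$, which gives (III).
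\end{proof}

\subsection{The non-extremal case}
Assume (I). Following the plan of \cite{DKLMPS}, we split $G$ into bipartite expanders linked in a cycle. Choose constants $\eps\ll1/T\ll\eta\ll1/j\ll c\ll\alpha$.

\paragraph{The reduced graph.}
Apply Theorem \ref{t:reg} with $p=d/n$. Move to $V_0$ the clusters lying in more than $\sqrt\eta t$ irregular pairs, and one more if needed for parity. We are left with an even number, again called $t$, of clusters of size $m$, and $|V_0|=O(\sqrt\eta n)$. Let $R$ be the graph on $[t]$ formed by the regular pairs of density at least $cp$.

By \eqref{e:mix}, the edges outside these pairs contribute at most $2cdm$ to the degree sum of any cluster, and one pair carries at most $(1+\eta)dm/t$ edges. Hence $\delta(R)\ge(1/2-3c)t$, and (I) implies that
\begin{equation}\label{e:joined}
\text{any two subsets of $[t]$ of size at least $(1/2-\alpha/2)t$ are joined by an edge of $R$.}
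\end{equation}
In particular, any two vertices of $R$ are joined by a walk of length $3$, and so also by one of length $4$. Moreover, $R$ has a perfect matching. Otherwise take two vertices $x,y$ missed by a maximum matching. All their neighbors are matched, and an edge between the partners of $N_R(x)$ and those of $N_R(y)$ gives an augmenting path. Label the clusters so that the matching is $\{1,2\},\{3,4\},\dots$, and write $i'$ for the partner of $i$.

\paragraph{Placing every vertex.}
Repeatedly delete from any cluster $i$ a vertex with fewer than $cd/2t$ neighbors in what remains of cluster $i'$. No cluster loses $\eta m$ vertices, as the first to do so would contradict regularity. Let $W$ consist of $V_0$ and the deleted vertices, ordered as in (M1).

Insert the vertices of $W$ in this order, each into a class $i$ such that it has at least $cd/2t$ neighbors in the current class $i'$. Such a class exists, since the vertex has at least $d/3$ neighbors already placed. Call a class \emph{full} once it has received $\eta^{1/4}m$ vertices, and avoid full classes whenever possible. Only $O(\eta^{1/4}t)$ classes become full. A vertex forced into a full class has at least $d/4$ neighbors in $W\cup\bigcup_{i\text{ full}}V_{i'}$, a set of size less than $n/8$. By (M2) there are $O(\eps^2n)$ such vertices.

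We obtain a partition $U_1,\dots,U_t$ of $V$ with $|U_i\triangle V_i|\le2\eta^{1/4}m$. Say that a vertex \emph{fits} $i$ if it has at least $cd/2t$ neighbors in $U_{i'}$. Every vertex of $U_i$ fits $i$.

\paragraph{Links.}
Choose disjoint paths from $U_{2i}$ to $U_{2i+1}$ for $1\le i\le t/2$, with indices modulo $t$. All have length $3$, except that one has length $4$ if $n$ is odd. To find one, follow a walk in $R$ and choose disjoint sets of $\lceil m/10\rceil$ unused vertices in the successive sets $U_h\cap V_h$. By regularity, all but $\eta m$ vertices of each set can be reached from the first. Let $L$ be the set of interior vertices of these paths. Then $|L|\le t+1$ and $n-|L|$ is even.

\paragraph{Balancing.}
In each $U_i\cap V_i$ take $f=\lfloor m/2j\rfloor$ disjoint blocks of $j$ vertices, avoiding the links. Lemma \ref{l:sample} gives a set $F$ with one vertex from each block, such that every vertex fitting $i$ has at least $cd/5t$ neighbors in $K_{i'}$, where $K_h=U_h\setminus(F\cup L)$. Choose integers $n_i=n_{i'}$, as equal as possible, with sum $n-|L|$. Put $f_i=n_i-|K_i|$. Then $|f_i-f|\le cf$ and $\sum_i f_i=|F|$.

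We claim that $F$ can be distributed so that class $i$ receives $f_i$ vertices, all fitting $i$. By Hall's theorem, it suffices to show that for each nonempty $J\subseteq[t]$, at least $\sum_{i\in J}f_i$ vertices of $F$ fit a member of $J$. This is clear for $J=[t]$.

Suppose that $|J|\le(1/2+\alpha/4)t$, and let $J'=\{i':i\in J\}$. The bound on $\delta(R)$ and \eqref{e:joined} give $|N_R(J')|\ge|J|+\alpha t/4$. If $hi'\in E(R)$, then all but $\eta m$ vertices of $V_h$ fit $i$. So we have at least $(1-c)f|N_R(J')|\ge(1+c)f|J|$ suitable vertices.

For larger $J\ne[t]$, a vertex fitting no member of $J$ has at least $(1/2-c)d$ neighbors in $\bigcup_{i\notin J}U_{i'}$, a set of size at most $(1/2-\alpha/5)n$. By \eqref{e:mix} there are at most $(6\eps/\alpha)^2n<\min_i f_i$ such vertices. This proves the claim.

Let $U_i^*$ be $K_i$ together with its share of $F$. Then $|U_i^*\setminus V_i|\le m/j$, and $G[U_i^*,U_{i'}^*]$ is balanced with minimum degree at least $cd/5t$. By regularity, any two sets of size at least $2m/j$ on opposite sides are joined. By (M2), smaller sets expand by a factor $C$. So these graphs are bipartite $C$-expanders. Theorem \ref{t:exp}(ii) gives a Hamilton path in each of them between the ends of its two links. Together with the links, these paths form a Hamilton cycle.

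\subsection{The almost disconnected case}
Assume (II). Starting from $(X,V\setminus X)$, repeatedly move to the other side a vertex with fewer than $d/5$ neighbors on its own side. Each move reduces the cut by at least $d/11$. So after $O(\alpha n)$ moves we reach a partition $(A,B)$ in which both $G[A]$ and $G[B]$ have minimum degree at least $d/5$.

We have $e_G(A,A)\ge(1/4-O(\alpha))dn$, so by \eqref{e:mix} only $O(\alpha dn)$ edges of $\Gamma[A]$ are missing from $G$. Two disjoint $s$-sets are joined by at least $\alpha^{2/3}dn/2$ edges of $\Gamma$. Hence any two disjoint $s$-subsets of $A$ are joined in $G$. Smaller sets expand by a factor $C+1$, by (M2). Thus $G[A]$ is a $C$-expander, and so is $G[B]$. Since $G$ is $2$-connected, there are two disjoint edges between $A$ and $B$. Theorem \ref{t:exp}(i) completes them to a Hamilton cycle.

\subsection{The almost bipartite case}
Assume (III). Call a partition $(A,B)$ \emph{close} if, up to the order of its sides, it differs from $(X,V\setminus X)$ in $O(\alpha n)$ vertices. A close partition has $e_G(A,B)\ge(1/4-O(\alpha))dn$. As above, any two $s$-sets on opposite sides are therefore joined in $G$. The \emph{cross-degree} of a vertex is its number of $G$-neighbors on the other side.

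The difficulty is that the sides must be balanced exactly, while moving vertices may destroy the cross-degrees of others. The next lemma handles this. Its proof adapts the recoloring argument for degenerate graphs of Dyer, Flaxman, Frieze and Vigoda \cite{DFFV}.

\begin{lem}\label{l:interp}
Suppose that the partitions $(A_0,B_0)$ and $(A_1,B_1)$ have all cross-degrees at least $ad$, and $|A_0\triangle A_1|=O(\alpha n)$. Then one can pass from the first to the second by moving one vertex at a time, so that only $O(\alpha n)$ distinct vertices ever move and all cross-degrees stay at least $ad/2$.
\end{lem}
\begin{proof}
Start with $W=A_0\triangle A_1$, and keep adding to $W$ vertices with at least $ad/2$ neighbors in it. By (M2), applied with $X$ the set of added vertices, this stops before $|W|$ doubles. Only vertices of $W$ will move, so all others keep cross-degree at least $ad/2$.

Order $W=\{w_1,w_2,\dots\}$ as in (M1), so that each $w_i$ has at most $ad/2$ later neighbors. Put $Y_i=(V\setminus W)\cup\{w_1,\dots,w_i\}$. Call $w_i$ \emph{satisfied} if it has at least $ad/2$ neighbors in $Y_{i-1}$ on the other side. This holds in both given partitions. By induction on $i$, we construct a sequence of moves between their restrictions to $Y_i$ that keeps $w_1,\dots,w_i$ satisfied.

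Follow the sequence for $Y_{i-1}$. Whenever its next move would leave $w_i$ unsatisfied, move $w_i$ first. As $w_i$ has at least $d/3$ neighbors in $Y_{i-1}$, at least $d/3-ad/2-1$ of them are then on the other side, so $w_i$ is satisfied both before and after the postponed move. At the end, move $w_i$ to its final side if necessary. Moves of $w_i$ do not affect the conditions on earlier vertices.
\end{proof}

\begin{lem}\label{l:balance}
There are a close partition $(A,B)$ with $k=|A|-|B|\ge0$ and a matching $M$ of $k$ edges in $G[A]$, such that every vertex has at least $ad/4$ neighbors on the other side outside $V(M)$.
\end{lem}
\begin{proof}
It suffices to find a close partition with $k\ge0$ and cross-degrees at least $ad/2$, such that either $k\le1$ or $G[A]$ has a matching of $3k$ edges. In the first case \eqref{e:hyp} supplies the edge needed when $k=1$. In the second we apply Lemma \ref{l:sample} to blocks of three matching edges.

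Starting from $(X,V\setminus X)$, repeatedly move vertices of cross-degree less than $d/5$. Each move increases the cut by at least $d/11$, and no cut exceeds $(1/4+\eps)dn$. So we reach a close partition $(A_0,B_0)$ with cross-degrees at least $d/5$, labeled so that $k_0=|A_0|-|B_0|\ge0$. If $e_G(A_0)\ge6dk_0$, then a maximal matching in $G[A_0]$ has at least $3k_0$ edges and we are done. So assume $e_G(A_0)<6dk_0=O(\alpha dn)$.

Starting from $A=A_0$, repeatedly remove from $A$ a vertex with more than $3ad$ neighbors in $A$, or add to $A$ a vertex with fewer than $ad$ neighbors in $A$. Each step decreases
$$e_G(A)-ad\,(2|A|-n)$$
by at least $ad$. This quantity is initially $O(\alpha dn)$, and it is nonnegative by \eqref{e:hyp}. So after $O(\alpha n)$ steps we reach $(A_1,B_1)$ with cross-degrees at least $ad$ and $\Delta(G[A_1])\le3ad$.

Let $k_1=|A_1|-|B_1|$. If $k_1>0$, then $e_G(A_1)>20adk_1$ by \eqref{e:hyp}, and a maximal matching in $G[A_1]$ has at least $3k_1$ edges. If $k_1\le0$, then the sequence given by Lemma \ref{l:interp} passes through a partition with $k\in\{0,1\}$.
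\end{proof}

Fix $A,B,M$ as in Lemma \ref{l:balance}, and let $N(\cdot)$ denote neighborhoods in $G[A,B]$. We have $k\le s$, and (M2) gives
\begin{equation}\label{e:expand}
|N(Y)\setminus V(M)|\ge(C+32)|Y|\qquad\text{whenever }|Y|\le2s.
\end{equation}
If $k=0$, then $G[A,B]$ is a bipartite $C$-expander and hence Hamiltonian. Otherwise we join the edges of $M$ into one path. We use the tree embedding method of Friedman and Pippenger \cite{FP} with removal of leaves \cite{DKN}. Connections of constant average length are also used in \cite{DKLMPS}.

We maintain a set $S\supseteq V(M)$ of at most $30s$ used vertices. Every vertex of $S\setminus V(M)$ has a \emph{parent} in $S$, adjacent to it in $G[A,B]$. Every vertex $y$ has $c(y)\le2$ children. We require that
\begin{equation}\label{e:inv}
\varphi(Y):=|N(Y)\setminus S|-\sum_{y\in Y}(C+2-c(y))\ge0\qquad\text{whenever }|Y|\le2s.
\end{equation}
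This holds for $S=V(M)$, and it is preserved when a childless vertex of $S\setminus V(M)$ is released.

Any $v\in S$ with $c(v)\le1$ can be given a new child without violating \eqref{e:inv}. To see this, call $Y$ \emph{tight} if $|Y|\le2s$ and $\varphi(Y)=0$. Tight sets have size at most $s$ by \eqref{e:expand}. As $\varphi$ is submodular, unions of tight sets are tight. If $w\in N(v)\setminus S$ cannot serve as the new child, then $w\in N(Y_w)$ for a tight set $Y_w\not\ni v$. If this happens for every $w$, then the union $Y$ of the sets $Y_w$ is tight and $\varphi(Y\cup\{v\})<0$, a contradiction.

Suppose that we have $i\ge2$ disjoint paths containing $M$, whose ends are childless vertices of $V(M)$. Initially these are the $k$ edges of $M$. Take two groups of $g=\lfloor i/2\rfloor$ ends, all from different paths, and let $h\ge0$ be minimal with $g2^h\ge s$. Grow complete binary trees of depth $h$ from the first group and of depth $h+1$ from the second. This uses at most $12s$ vertices. The two sets of leaves have size at least $s$ and lie on opposite sides, so an edge joins them. Use it to merge two paths, and release all other new vertices, leaf by leaf.

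This step keeps $2h+1\le1+2\log_2(6s/i)$ new vertices. Summed over $i\le s$, this is at most $10s$, so the bound on $|S|$ is respected. When one path remains, give one of its ends a child. The resulting path $P$ has ends on opposite sides, and exactly $k$ more vertices in $A$ than in $B$.

Delete the interior of $P$ from $G[A,B]$. The remaining graph is balanced, its sets of size at most $s$ expand by a factor $C$ by \eqref{e:inv}, and any two $s$-sets on opposite sides are joined. So it is a bipartite $C$-expander, and Theorem \ref{t:exp}(ii) closes $P$ into a Hamilton cycle. This proves Theorem \ref{t:stability}.\qed

\subsection{Proof of Theorem \ref{t:spectral}}
Write $\delta=\delta(G)$ and note that $\delta>d/2$. For any spanning subgraph $G$ and any set $A$ with $k=2|A|-n>0$, the upper bound in \eqref{e:cut} gives
\begin{equation}\label{e:inside}
2e_G(A)\ge\delta|A|-e_\Gamma(A,V\setminus A)>\Big(\delta-\frac{d-\lambda_n}2\Big)|A|+\frac{dk}4.
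\end{equation}
So \eqref{e:hyp} holds with $\theta=1/8$.

If $G$ is not $2$-connected, there is a partition $V=S\cup T\cup\{v\}$ with $1\le|S|\le|T|$ and $e_G(S,T)=0$. Adding the lower bounds in \eqref{e:cut} for $S$ and $T$, we get
$$2(d-\delta)|S|+d\ge2e_\Gamma(S,T)+d\ge(d-\lambda_2)\frac{2|S||T|+n-1}n>(d-\lambda_2)|S|.$$
As $2(d-\delta)\le d-\lambda_2-2$, this gives $|S|<d/2$. But $|S|\ge\delta>d/2$. Hence $G$ is $2$-connected, and Theorem \ref{t:stability} applies.\qed

\section{Resilience of random regular graphs}\label{s:random}
As in \cite{BKS}, Hamilton cycles will be destroyed by deleting all edges inside a set of more than $n/2$ vertices. The task is to find the best such set. The quartile appears because there are about $2^n$ candidate sets, and each imposes $n/2$ degree constraints. Moment methods have been applied to the related problem of friendly and unfriendly bisections, where both sides are constrained and the constant is different \cite{GL,DGZ,MSS}.

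\subsection{The lower bound}
\begin{lem}\label{l:first}
For every $\kappa'>\kappa_*$ there is $\zeta>0$ such that for large fixed $d$, w.h.p. no set $A$ of $\lfloor n/2\rfloor$ vertices of $\GND$ has either of the following properties.
\begin{itemize}
\item[(i)] All but $\zeta n$ vertices of $A$ have at most $(d-\kappa'\sqrt d)/2$ neighbors in $A$.
\item[(ii)] All but $\zeta n$ vertices of $A$ have at least $(d+\kappa'\sqrt d)/2$ neighbors in $A$.
\end{itemize}
\end{lem}
\begin{proof}
Color $A$ by $+$ and the other vertices by $-$. By \eqref{e:count} and compactness, it suffices to show that $\Sigma(\nu)<0$ for every limit $\nu$ of the resulting star laws. Here $\alpha$ is uniform. Let $\nu_\pm$ be the law of $(s_1,\dots,s_d)$ given $s=\pm$. Since $\pi(+,+)=\pi(-,-)$, each marginal of $\nu_-$ has relative entropy $\KL(\pi\|\alpha^2)$ with respect to $\alpha$. Hence $\KL(\nu_-\|\alpha^d)\ge d\,\KL(\pi\|\alpha^2)$, and \eqref{e:Sigma} gives
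\begin{equation}\label{e:first}
\Sigma(\nu)\le\ln2-\tfrac12\KL(\nu_+\|\alpha^d),
\end{equation}
with equality if $\nu_-$ is a product law. In either case of the lemma, $\nu_+$ gives mass at least $1-2\zeta$ to an event whose $\alpha^d$-probability tends to $1-\Phi(\kappa')<1/4$ as $d\to\infty$. So $\KL(\nu_+\|\alpha^d)>\ln4$ when $\zeta$ is small and $d$ is large.
\end{proof}

\begin{prop}\label{p:lower}
Let $\kappa>\kappa_*$ and let $d$ be large and fixed. W.h.p. every spanning subgraph $G$ of $\Gamma=\GND$ with $\delta(G)\ge(d+\kappa\sqrt d)/2$ is Hamiltonian.
\end{prop}
\begin{proof}
Fix $\kappa'\in(\kappa_*,\kappa)$, take $\zeta$ from Lemma \ref{l:first}, and put $\theta=\min\{1/16,\zeta(\kappa-\kappa')/32\}$. Assume the conclusions of that lemma and of Theorem \ref{t:friedman}. We check the hypotheses of Theorem \ref{t:stability}.

If $G$ is not $2$-connected, then some nonempty set $S$ with $|S|\le n/2$ has $\delta(G[S])\ge\delta(G)-1$. By \eqref{e:mix}, $|S|\ge n/2-3n/\sqrt d$. Enlarging $S$ to $\lfloor n/2\rfloor$ vertices gives a set with property (ii).

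Suppose that $k=2|A|-n>0$ and $e_G(A)\le\theta dk$. Then \eqref{e:inside} gives $k\le8n/\sqrt d$, so $e_G(A)\le8\theta\sqrt d\,n$. Hence all but $\zeta n$ vertices of $A$ have degree at most $(\kappa-\kappa')\sqrt d/2$ in $G[A]$, and so at most $(d-\kappa'\sqrt d)/2$ in $\Gamma[A]$. Any $\lfloor n/2\rfloor$ vertices of $A$ form a set with property (i).
\end{proof}

\subsection{The upper bound}
We use the entropy form of the second moment method, as in Backhausz, Bordenave and Szegedy \cite{BBS}. Fix $\kappa<\kappa_*$ sufficiently close to $\kappa_*$, and put
$$\beta=1-\Phi(\kappa),\qquad\xi=\Phi'(\kappa)/\beta,\qquad\Sigma_0=\tfrac12\ln(4\beta)>0,\qquad r=\lfloor(d-\kappa\sqrt d)/2\rfloor.$$
Thus $\xi$ is the mean of a standard normal variable conditioned to exceed $\kappa$.

Define a star law $\mu$ on $\{\pm1\}$ as follows. The center $\sigma$ is uniform. Given $\sigma=1$, the sequence $(\sigma_1,\dots,\sigma_d)$ is uniform among those with at most $r$ entries equal to $1$. Write $-\xi_d/\sqrt d$ for the mean of an entry, so that $\xi_d\to\xi$ as $d\to\infty$. Given $\sigma=-1$, the entries are independent with mean $\xi_d/\sqrt d$. The edge law is symmetric, and equality holds in \eqref{e:first}. Hence
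$$\Sigma(\mu)=\tfrac12\ln\big(4\,\Pr[\mathrm{Bin}(d,1/2)\le r]\big)\to\Sigma_0 .$$

A \emph{coupling} is a star law $\nu$ on the colors $s=(\sigma,\tau)\in\{\pm1\}^2$ whose two marginals are $\mu$. Its \emph{overlap} is $q=\E\sigma\tau$, and $s$ has law $\alpha_q(s)=(1+q\sigma\tau)/4$. For $|q|<1$ put $p=(1+q)/2$ and $b=(1-q)/2$. The functions
$$\chi_1=\frac{\sigma+\tau}{2\sqrt p},\qquad\chi_2=\frac{\sigma-\tau}{2\sqrt b},\qquad\chi_3=\frac{\sigma\tau-q}{\sqrt{1-q^2}}$$
are an orthonormal basis of the mean-zero functions under $\alpha_q$. Put $Z_j=-d^{-1/2}\sum_{i=1}^d\chi_j(s_i)$ and
\begin{equation}\label{e:fields}
h=\sqrt p\,Z_1+\sqrt b\,Z_2,\qquad h'=\sqrt p\,Z_1-\sqrt b\,Z_2,\qquad M_{ij}=\E[\chi_i(s)Z_j].
\end{equation}
Thus $h=-d^{-1/2}\sum\sigma_i$ and $h'=-d^{-1/2}\sum\tau_i$. The edge law has density $1-d^{-1/2}\sum M_{ij}\chi_i\otimes\chi_j$ with respect to $\alpha_q^2$. By Taylor expansion,
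\begin{equation}\label{e:edge}
\tfrac d2\KL(\pi\|\alpha_q^2)\to\tfrac14\textstyle\sum_{i,j}M_{ij}^2\qquad(d\to\infty),
\end{equation}
locally uniformly in $(q,M)$ and with all derivatives. This suggests the following limit problem.

\begin{defn}
A law $\rho$ of $(s,Z)\in\{\pm1\}^2\times\mathbb R^3$ with finite second moments is \emph{admissible} if, in the notation \eqref{e:fields}, the following hold: $s\sim\alpha_q$ with $0\le q<1$; $\E Z=0$; $M$ is symmetric; $\E\sigma h=\E\tau h'=\xi$; and
\begin{equation}\label{e:support}
h\ge\kappa\ \text{ when }\sigma=1,\qquad h'\ge\kappa\ \text{ when }\tau=1.
\end{equation}
For such a law put $\cS(\rho)=H(\alpha_q)-\KL\big(\rho\,\|\,\alpha_q\otimes N(0,I_3)\big)+\frac14\sum M_{ij}^2$.
\end{defn}

For an admissible law there are numbers $D_\pm,D'_\pm$ with
$$\E[h\mid s]=\xi\sigma+\tfrac12D_\sigma(\tau-q\sigma),\qquad\E[h'\mid s]=\xi\tau+\tfrac12D'_\tau(\sigma-q\tau).$$
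Symmetry gives $\E\tau h=\E\sigma h'$, that is, $D_++D_-=D'_++D'_-$. So we may write
$$D_+=D+w,\quad D'_+=D-w,\quad D_-=B-w,\quad D'_-=B+w,\qquad z=M_{33}.$$
We call $x=(q,B,D,w,z)$ the \emph{coordinates} of $\rho$. They parametrize the pairs $(q,M)$ smoothly, since
\begin{equation}\label{e:M}
M_{11}=\xi+\tfrac b2(B+D),\qquad M_{22}=\xi-\tfrac p2(B+D),\qquad M_{12}=0,
\end{equation}
and $\sqrt pM_{13}\pm\sqrt bM_{23}=\frac14\sqrt{1-q^2}\,(D-B\pm2w)$. Couplings have coordinates defined in the same way, with $\xi_d$ in place of $\xi$. The following is proved in the Appendix.

\begin{prop}\label{p:gauss}
There is $c>0$ such that every admissible law $\rho$ satisfies the following.
\begin{itemize}
\item[(a)] If $q\le0.2$, then $\cS(\rho)\le2\Sigma_0-c|x|^2$.
\item[(b)] If $q\ge0.2$ and $\Var(h\mid\sigma=-1)=\Var(h'\mid\tau=-1)=1$, then $\cS(\rho)<2\Sigma_0$.
\end{itemize}
\end{prop}

We need the corresponding inequality for finite $d$ with no error term.

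\begin{lem}\label{l:local}
There is a ball around $0\in\mathbb R^5$ such that, for all large $d$, every coupling with coordinates in this ball has $\Sigma(\nu)\le2\Sigma(\mu)$.
\end{lem}
\begin{proof}
Let $\mathbf1_s$ be the indicator of \eqref{e:support} when the center has color $s$. For $T\in\mathbb R^3$ put
$$\Lambda_{d,s}(q,T)=\ln\E_{\alpha_q^d}\big[\mathbf1_s\,e^{\langle T,Z\rangle}\big],$$
and define $\Lambda_{\infty,s}$ likewise with $Z\sim N(0,I_3)$. We first show that $\Lambda_{d,s}\to\Lambda_{\infty,s}$ locally uniformly with all derivatives, for $|q|<1/2$. Pointwise convergence follows from the central limit theorem, as $Z$ is uniformly sub-Gaussian. Next, $\alpha_qe^{-T_3\chi_3/\sqrt d}=c_d\,\alpha_{q'}$ with $c_d=1+O(1/d)$ and $q'=q+O(d^{-1/2})$. The rest of the integrand is a product $u(\sigma_1,\dots,\sigma_d)\,v(\tau_1,\dots,\tau_d)$ of two functions of bounded $L^2$ norm. By Fourier--Walsh expansion, the expectation equals
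$$c_d^{\,d}\sum_{S\subseteq[d]}(q')^{|S|}\,\hat u(S)\hat v(S).$$
This is holomorphic, and bounded uniformly in large $d$, for complex $|q|<1/2$ and bounded complex $T$. Vitali's theorem gives the claimed convergence.

The coordinates $x$ determine the edge law $\pi_x$ and the means $m_s=\E[Z\mid s]$. Among star laws with this edge law that satisfy \eqref{e:support}, the entropy is maximized by the law $\nu_x$ whose density given $s$, relative to $\alpha_q^d$, is proportional to $\mathbf1_se^{\langle T_s,Z\rangle}$. Here $T_s$ solves $\nabla_T\Lambda_{d,s}(q,T_s)=m_s$. The same recipe with Gaussian $Z$ defines a law $\rho_x$, which is admissible if $q\ge0$.

The product coupling $\mu\otimes\mu$ has this form. Its coordinates are $x_d=(0,0,0,0,-\xi_d^2/\sqrt d)\to0$, and its parameters $T_s$ converge as $d\to\infty$. The Hessian of $\Lambda_{\infty,s}$ in $T$ is positive definite. By the implicit function theorem, the $T_s$ therefore exist on a fixed ball around $0$ for all large $d$. On this ball, by \eqref{e:Sigma} and \eqref{e:edge}, the functions $\Psi_d(x)=\Sigma(\nu_x)$ converge in $C^2$ to $\Psi_\infty(x)=\cS(\rho_x)$.

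The law $\mu$ has maximum entropy given its edge law and support. So, by subadditivity of entropy, both $H(\nu_x)$ and $H(\pi_x)$ are maximized at $x_d$. Hence $\nabla\Psi_d(x_d)=0$, and $\Psi_d(x_d)=2\Sigma(\mu)$. In the limit, $\Psi_\infty(0)=2\Sigma_0$ and $\nabla\Psi_\infty(0)=0$. By Proposition \ref{p:gauss}(a), the Hessian of $\Psi_\infty$ at $0$ is negative on the nonzero vectors of the half-space $q\ge0$, and so it is negative definite. Thus for large $d$ the function $\Psi_d$ is concave on a fixed smaller ball, where its maximum is attained at $x_d$.
\end{proof}

\begin{lem}\label{l:global}
For every $\eta>0$ and all large $d$, every coupling with $0\le q\le1-\eta$ has $\Sigma(\nu)\le2\Sigma(\mu)$.
\end{lem}
\begin{proof}
Suppose that there are counterexamples $\nu$ with $d\to\infty$. Superadditivity of relative entropy gives $\KL(\nu\|\alpha_q^{d+1})\ge d\,\KL(\pi\|\alpha_q^2)$. Together with $\Sigma(\nu)>0$ and \eqref{e:Sigma}, this implies $\KL(\nu\|\alpha_q^{d+1})\le2\ln4$. Since $Z$ is uniformly sub-Gaussian under $\alpha_q^{d+1}$, it follows that $\E_\nu|Z|^2$ is bounded.

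Along a subsequence, the laws of $(s,Z)$ therefore converge weakly, together with their first moments, to an admissible law $\rho$. The marginals of $\nu$ are $\mu$, so under $\rho$ both $h$ given $\sigma=-1$ and $h'$ given $\tau=-1$ are $N(-\xi,1)$. Relative entropy does not increase under the map to $(s,Z)$, and it is jointly lower semicontinuous. With \eqref{e:edge} this gives $\cS(\rho)\ge2\Sigma_0$. By Proposition \ref{p:gauss}, the coordinates of $\rho$ vanish. So the coordinates of $\nu$ tend to $0$, contradicting Lemma \ref{l:local}.
\end{proof}

\begin{prop}\label{p:upper}
For large fixed $d$, w.h.p. $\GND$ has an induced subgraph with more than $n/2$ vertices and maximum degree at most $r+1$.
\end{prop}
\begin{proof}
Choose $\eta\in(0,1)$ with $H(\eta/2)<\Sigma_0/2$, and then $d$ large. Let $\mu_n\to\mu$ be star laws of colored $n$-vertex multigraphs. They are obtained by rounding $\mu$ and altering $O(1)$ stars so that the half-edges can be paired. Let $X$ count the colorings $\sigma\in\{\pm1\}^n$ with star law $\mu_n$. By \eqref{e:count}, $\E X=e^{n\Sigma(\mu)+o(n)}$.

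Let $X_+$ count the ordered pairs of such colorings with $\langle\sigma,\tau\rangle\ge0$. The sum of $\langle\sigma,\tau\rangle$ over all pairs is nonnegative, so $X^2\le(n+1)X_+$. At most $Xe^{nH(\eta/2)}$ pairs have overlap above $1-\eta$. By \eqref{e:count}, Lemma \ref{l:global} and compactness, the expected number with overlap in $[0,1-\eta]$ is at most $e^{2n\Sigma(\mu)+o(n)}$. Hence $\E X^2\le e^{o(n)}(\E X)^2$, and $\Pr[X>0]\ge e^{-o(n)}$.

We boost this by concentration, following Frieze \cite{Frieze}. Let $Y$ be $n$ times the least $\ell_1$ distance from $\mu_n$ to the star law of a coloring. A switching changes $Y$ by at most $8$, and $\Pr[Y=0]\ge e^{-o(n)}$. So w.h.p. $Y=o(n)$.

Take a coloring attaining $Y$. Let $A$ consist of the vertices of color $1$ with at most $r$ neighbors of color $1$. Then $|A|=n/2+o(n)$. The star with all entries $-1$ has positive probability under $\mu$, so $\Omega(n)$ vertices outside $A$ have no neighbor in $A$. Among them choose $\Omega(n)$ at pairwise distance at least $3$, and add them to $A$. The new set has more than $n/2$ vertices, and no degree has grown by more than one.
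\end{proof}

\subsection{Proof of Theorem \ref{t:random}}
Deleting the edges of the subgraph in Proposition \ref{p:upper} leaves an independent set of more than $n/2$ vertices. The remaining graph has neither a Hamilton cycle nor a perfect matching. Taking $\kappa$ close to $\kappa_*$ gives both upper bounds. Proposition \ref{p:lower} gives both lower bounds, since a Hamilton cycle of even length contains a perfect matching.\qed

\section{Discussion and concluding remarks}\label{s:concl}
\begin{itemize}
\item The exponent $\frac12\ln(4\,\Pr[\mathrm{Bin}(d,1/2)\le r])$ changes sign exactly at the lower quartile, for every $d$. Our argument gives no explicit rate for the error $o(\sqrt d)$.
\begin{prob}
Is $r_\ell(\GND,\HAM)$ w.h.p. within an absolute constant of the lower quartile of $\mathrm{Bin}(d,1/2)$?
\end{prob}
\item Theorem \ref{t:random} is proved only for fixed $d$. Theorems \ref{t:spectral} and \ref{t:stability} allow $d$ to grow with $n$, so the main task in extending it would be to extend the moment computations.
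\item The constant $C_0$ is very large, since the non-extremal case uses the regularity lemma. It would be interesting to obtain a moderate value.
\end{itemize}

\appendix
\section{The Gaussian inequality -- proof of Proposition \ref{p:gauss}}
Numerical values below refer to $\kappa=\kappa_*$, where $\beta=1/4$, $\kappa^2\approx0.454936$, $\xi\approx1.271106$ and $\xi^2\approx1.615711$. The numerical estimates all have slack, so they persist for $\kappa$ slightly below $\kappa_*$.

Let $P_q(k)$ be the probability that two standard normal variables with correlation $q$ both exceed $k$. We use the classical formula
\begin{equation}\label{e:P}
P_q(k)=(1-\Phi(k))^2+\frac1{2\pi}\int_0^q\frac{e^{-k^2/(1+y)}}{\sqrt{1-y^2}}\,dy.
\end{equation}

\subsection{Reduction to one variable}
We need two lower bounds on relative entropy with respect to $N(0,1)$. First, for a law with mean $y$ and variance $v$, and any $\ell\ge0$,
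\begin{equation}\label{e:K1}
\KL\ge\tfrac12(y^2+v-1-\ln v)\ge\tfrac12y^2+\tfrac\ell2(1-v)-\tfrac14\ell^2.
\end{equation}
Second, for a law on $[\kappa,\infty)$ with mean $\xi-y$,
\begin{equation}\label{e:K2}
\KL\ge-\ln\beta+g(y),\qquad g(y)=\begin{cases}2y^2,&y\ge0,\\ y^2/2,&y<0.\end{cases}
\end{equation}
Indeed, the variance of a standard normal variable conditioned to exceed $u$ is at most $1$ and decreases in $u$ \cite{Sam}. At $u=\kappa$ it is $1+\kappa\xi-\xi^2<1/4$. So the cumulant generating function of the normal law conditioned on $[\kappa,\infty)$ has second derivative at most $1/4$ at negative arguments, and at most $1$ at positive ones. Taking the Legendre transform gives \eqref{e:K2}.

Let $K_s$ be the relative entropy of $(Z_1,Z_2)$ given $s$, with respect to $N(0,I_2)$. The coordinate $Z_3$ contributes at least $\frac12\E[(\E[Z_3\mid s])^2]=\frac12(M_{13}^2+M_{23}^2+z^2)$ to the relative entropy in $\cS$. Hence
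\begin{equation}\label{e:S}
\cS(\rho)\le\ln2+H(p)-\tfrac p2(K_{++}+K_{--})-\tfrac b2(K_{+-}+K_{-+})+\tfrac14(M_{11}^2+M_{22}^2)-\tfrac14z^2.
\end{equation}
Fix parameters $k=\kappa+t\ge\kappa$ and $\gamma\ge0$. We take $\gamma>0$ only under the variance hypothesis of (b). Put
$$V=\tfrac12\big(\Var(h\mid{--})+\Var(h'\mid{--})\big),\qquad V'=\tfrac12\big(\Var(h\mid{-+})+\Var(h'\mid{+-})\big).$$
The variational formula for relative entropy, with test function $-tZ_1/\sqrt p$ on $\{h,h'\ge\kappa\}$, gives
$$pK_{++}\ge-t(\xi+bD)-t^2/2-p\ln P_q(k).$$
Applying \eqref{e:K1} to $Z_1$ and $Z_2$, with $\ell=2p\gamma$ and $\ell=2b\gamma$, gives
$$K_{--}\ge\frac{(\xi+bB)^2}{2p}+\gamma(1-V)-\frac{\gamma^2(1+q^2)}2.$$
For the color $+-$, apply \eqref{e:K2} to $h$, whose mean is $\xi-p(D+w)$. Then, conditionally on $h$, apply \eqref{e:K1} to $(h'-qh)/\sqrt{1-q^2}$ with $\ell=\gamma(1-q^2)$. The mean of $h'-qh$ given this color is $-p(2\xi-B-qD-2pw)$. The color $-+$ is symmetric, with $w$ replaced by $-w$. By the chain rule and convexity,
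$$\frac{K_{+-}+K_{-+}}2\ge-\ln\beta+p^2g(D)+\frac p{8b}(2\xi-B-qD)^2+\frac{p^3w^2}{2b}+\frac\gamma2(1-q^2-V')-\frac{\gamma^2}4.$$
The variance hypothesis gives $pV+bV'+pb(B^2+w^2)=1$. Substituting these bounds and \eqref{e:M} into \eqref{e:S}, we obtain
\begin{equation}\label{e:Sf}
\cS(\rho)-2\Sigma_0\le f(q,B,D)-w^2/16-z^2/4,
\end{equation}
where
\begin{align*}
f&=f_0+\frac{q\xi}4(B+qD)+\frac{tbD}2-\frac{a_1B^2-2a_2BD+a_3^\pm D^2}{32},\\
f_0&=H(p)-\ln2+\frac p2\ln\frac{P_q(k)}{\beta^2}-\frac{q\xi^2}4+\frac{t\xi}2+\frac{t^2}4+\frac{\gamma bq^2}2+\frac{\gamma^2(1+q^2)}4.
\end{align*}
Here $\pm$ is the sign of $D$, and
\begin{gather*}
a_1=3-2q+q^2+4\gamma(1-q^2),\qquad a_2=1-2q-q^2,\\
a_3^-=1+2q-q^2,\qquad a_3^+=a_3^-+48bp^2=7+8q-7q^2-6q^3.
\end{gather*}
Since $|a_2|\le a_3^-$ and $|a_2|<2\le a_1$, the function $f$ is $C^1$ and strongly concave in $(B,D)$. Put
$$Q=q\xi(qa_1+a_2)+2bta_1,\qquad\Delta=a_1a_3^+-a_2^2.$$
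We have $Q\ge0$, because $qa_1+a_2\ge(1-q)(1+2q-q^2)$, with equality if $\gamma=0$. So $f$ is maximized at $D^*=4Q/\Delta\ge0$ and $B^*=(4q\xi+a_2D^*)/a_1$, and its maximum is
\begin{equation}\label{e:F}
F(q)=f_0+\frac{q^2\xi^2}{2a_1}+\frac{Q^2}{2a_1\Delta}.
\end{equation}

To control $f_0$, write $P=P_q(k)$, let primes denote derivatives in $q$, and put
$$u=(1+q)\ln\frac P{\beta^2},\qquad Y=(1+q)\frac{P'}P,\qquad\psi=2+\frac{k^2}{1+q}+\frac q{1-q}.$$
Differentiating \eqref{e:P} gives
\begin{equation}\label{e:ode}
(1+q)Y'=Y(\psi-1-Y),\qquad(1+q)u''=Y(\psi-Y).
\end{equation}

\subsection{The range $0\le q\le0.2$}
Take $t=\gamma=0$. Then $u(0)=0$ and $u'(0)=Y(0)=\xi^2$. On this range the convex function $\psi$ satisfies $2.454+0.54q\le\psi\le2.455+0.9q$ and $\psi\le2.63$. By \eqref{e:ode}, $Y\le1.63$. Hence $Y'\ge-1.63(0.176-0.54q)$, and so $Y\ge1.57>\psi/2$. Therefore
$$u''\le\frac{1.57\,(0.885+0.9q)}{1+q}<1.4.$$
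As $H(p)\le\ln2-q^2/2$, it follows that $f_0\le-0.325q^2$.

We also have $a_1\ge2.64$, $qa_1+a_2\le1.09$ and $\Delta=20+14q-32q^2+4q^4-6q^5\ge20$. The last two terms of \eqref{e:F} are thus at most
$$\frac{\xi^2q^2}{5.28}\Big(1+\frac{1.09^2}{20}\Big)\le0.3245q^2.$$
So $F(q)\le-q^2/2000$. Since $(B^*,D^*)=O(q)$, and $f$ is uniformly strongly concave in $(B,D)$ on this range, part (a) follows from \eqref{e:Sf}.

\subsection{The range $0.95\le q<1$}
Again take $t=\gamma=0$, and note that $b\le0.025$. By \eqref{e:P} and $\arccos q\ge2\sqrt b$,
$$\beta-P_q(\kappa)\ge e^{-\kappa^2/1.95}\sqrt b/\pi\ge\beta\sqrt b.$$
Since $\beta\ge1/4$, this gives
$$f_0+\frac{q\xi^2}4\le b(1-\ln b)-b\ln2-\frac p2\Big(\sqrt b+\frac b2\Big).$$
Next, $a_1\ge2$ gives $q^2\xi^2/2a_1-q\xi^2/4\le-q\xi^2b/2\le-0.767b$. Finally, $Q\le4q\xi b$ and $\Delta\ge96bp^2$, so the last term of \eqref{e:F} is at most $\xi^2b/24$. Altogether,
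$$F(q)\le\sqrt b\,\Big[\sqrt b\,\big(\ln(1/b)-0.63\big)-0.4875\Big].$$
The bracket increases on $(0,0.025]$ and is less than $-0.003$ at $b=0.025$. Hence $F(q)<0$.

\subsection{The range $0.2\le q\le0.95$}
Take $(k,\gamma)=(0.8,0.03)$ on $[0.2,0.4]$, and $(k,\gamma)=(1,0.1)$ on $[0.4,0.95]$. A lower bound on $F''$ reduces the problem to finitely many evaluations.

For both values of $k$, the function $\psi$ is nondecreasing on $[0,1)$, and $Y(0)<2.4<\psi(0)$. By \eqref{e:ode}, $Y\le\psi$ throughout, so $u$ is convex. For fixed $B$ and $D\ge0$ it follows that
$$\partial_q^2f\ge-\frac1{1-q^2}-\gamma+\frac{\xi D}2-\frac{2B^2+4|B|D-14D^2}{32}.$$
At the maximizer $|B^*|\le2\xi+D^*$, so the last fraction is at most $\xi^2/4+\xi D^*/2$. As $F$ is smooth and is the maximum of the functions $f(\cdot,B,D)$, we get $F''\ge-(1-q^2)^{-1}-0.51$. Thus, on an interval $[q_1,q_2]$,
$$F\le\max\{F(q_1),F(q_2)\}+\mathrm{err},\qquad\mathrm{err}=\frac{(q_2-q_1)^2}8\Big(\frac1{1-q_2^2}+0.51\Big).$$
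The table lists rounded values of \eqref{e:P} and \eqref{e:F}. Its last column is an upper bound on $10^3\,\mathrm{err}$ for the interval from that row to the next.

\begin{center}
\begin{tabular}{c|cccc}
$(k,\gamma)$&$q$&$P_q(k)$&$10^3F(q)$&$10^3\,\mathrm{err}$\\\hline
$(0.8,\,0.03)$&0.20&0.062776&$-1.2$&0.6\\
&0.25&0.067620&$-1.8$&0.6\\
&0.30&0.072631&$-2.1$&0.6\\
&0.35&0.077823&$-2.1$&0.6\\
&0.40&0.083213&$-1.7$&\\\hline
$(1,\,0.1)$&0.40&0.053563&$-1.8$&0.6\\
&0.45&0.057922&$-2.8$&0.6\\
&0.50&0.062514&$-3.6$&2.6\\
&0.60&0.072526&$-4.1$&3.1\\
&0.70&0.083979&$-3.9$&0.9\\
&0.75&0.090457&$-3.9$&1.1\\
&0.80&0.097637&$-4.2$&1.3\\
&0.85&0.105798&$-5.3$&1.9\\
&0.90&0.115490&$-7.4$&3.4\\
&0.95&0.128130&$-10.6$&
\end{tabular}
\end{center}

On every interval, both end values are below $-\mathrm{err}$. So $F<0$ on $[0.2,0.95]$. Together with the previous subsection and \eqref{e:Sf}, this proves part (b).\qed
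\end{document}
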